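\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Clo}{\mathrm{Clo}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Rule}{\mathcal{R}}
\newcommand{\Arc}[1]{\xrightarrow{\,#1\,}}

\title{Clones of words and the undecidability\\ of finite relatedness for monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clone of a finite monoid is a quotient of the clone of words. It can be described by generators and equations, or by the relations that its operations preserve. The monoid is finitely related when finitely many relations suffice. We prove that this property is undecidable for finite monoids and for finite semigroups, and more precisely that it is $\Sigma^0_2$-complete. This holds already for nilpotent monoids on six generators given together with a finite basis of their identities, and also for monoids formed by the factors of a single word. The proof turns finite relatedness into a gluing property of words and makes the obstructions to gluing encode computations.
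\end{abstract}

\section{Introduction}
A variety of monoids is determined by its clone, whose elements are the words taken modulo the identities of the variety. Giraudo~\cite{Gir23} studies such clones as quotients of a clone of (pigmented) words. For each quotient he seeks a solution of the word problem, a concrete realization, and a finite presentation. When the variety is generated by a finite monoid $M$, its clone has a further description. By the Galois correspondence between operations and relations~\cite{Gei68,BKKR69}, it consists of all the operations on $M$ preserving a certain set of relations. If this set can be chosen finite, $M$ is \emph{finitely related}, or has \emph{finite degree}. This is the relational counterpart of having a finite presentation. It says that the clone is the clone of polymorphisms of a constraint satisfaction problem with a finite template.

All finite groups are finitely related, by a theorem of Aichinger, Mayr, and McKenzie~\cite{AMM14}. The classification of finitely related semigroups was begun by Davey, Jackson, Pitkethly, and Szab\'o~\cite{DJPS11}, who proved that finite commutative semigroups and finite nilpotent semigroups have this property. Mayr~\cite{May13} found the first semigroup without it, the six-element Brandt monoid. Steindl~\cite{Ste24} then found a nilpotent monoid without it, and Glasson~\cite{Gla24} showed that both behaviors are common among the monoids formed by the factors of finitely many words. For arbitrary finite algebras, Moore~\cite{Moo19} proved that finite relatedness is undecidable. His algebras have many operations, designed to execute the instructions of a Minsky machine. To our knowledge, the problem has remained open for a single associative operation.

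We solve it here. Theorem~\ref{thm:main} states that finite relatedness is $\Sigma^0_2$-complete, hence undecidable, in each of the following two classes:
\begin{enumerate}[label=(\roman*)]
\item finite nilpotent monoids on six generators, given with a finite basis of their identities;
\item monoids formed by the factors of one word.
\end{enumerate}
There is therefore no effective classification of finitely related semigroups. Neither these semigroups nor the remaining ones can be recursively enumerated, and knowing a finite presentation of the clone does not help. The result also gives the exact complexity of the problem for arbitrary finite algebras, where Moore's reduction gives $\Sigma^0_1$-hardness.

The multiplication of our monoids does not run a machine. A nilpotent monoid turns out to be finitely related exactly when compatible words on small alphabets can always be glued into one word. We construct clone congruences for which gluing can fail only along certain cycles. Local conditions force each such cycle to spell an initial part of a prescribed computation.

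Several ingredients come from earlier work. The test of finite relatedness by identification of variables is classical, see~\cite{DJPS11}, and our gluing criterion is a variant of it for nilpotent monoids. Words that exist locally but not globally are behind the examples of~\cite{May13,Ste24,Gla24}. Rebuilding a word from the relative orders of its occurrences is the method of~\cite[Theorem~3.2]{Gla24}. Lemma~\ref{lem:equivalence} adapts a standard argument on partially commutative monoids~\cite{CF69}. The use of isoterms and of monoids of factors follows Perkins~\cite{Per69} and Jackson and Sapir~\cite{JS00}. Forcing a computation by local conditions is a standard idea from tiling problems.

The text has the following plan. Section~\ref{sec:clones} contains the definitions and the gluing criterion, Proposition~\ref{prop:gluing}. Section~\ref{sec:garlands} introduces colored graphs called garlands, and Theorem~\ref{thm:garlands} shows that they simulate Turing machines. In Section~\ref{sec:families} we construct two families of clones. Theorems~\ref{thm:floating} and~\ref{thm:spins} characterize their finite relatedness in terms of garlands, and the main result follows. Some questions close the paper.

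\subsubsection*{General notations and conventions}
We write $[n]$ for $\{1,\dots,n\}$. Letters are positive integers, and words may be empty. The \emph{restriction} $u|Y$ of a word $u$ is obtained by erasing the letters outside the set $Y$. Two words having the same restrictions to all sets of at most two letters are equal. We identify the $i$-th occurrence of a letter $x$ with the pair $(x,i)$, so that occurrences can be compared between different words. A word is \emph{$m$-limited} if no letter occurs in it more than $m$ times, and \emph{$m$-uniform} if each of its letters occurs exactly $m$ times. A \emph{substitution} is an endomorphism of the monoid of words; it may erase letters.

\section{Clones of words and relational descriptions}\label{sec:clones}
This section reduces finite relatedness of a nilpotent monoid to a property of its identities.

\subsection{Clones of monoids}

\subsubsection{Clone congruences}
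Words form a clone under substitution. In the notation of~\cite{Gir23} it is $\mathbf{P}(\mathcal{E})$, where $\mathcal E$ is the trivial monoid of pigments. For our purposes, a \emph{clone congruence} is an equivalence relation $\equiv$ on words such that $u\equiv v$ implies $p\,\theta(u)\,q\equiv p\,\theta(v)\,q$ for all words $p,q$ and all substitutions $\theta$. In particular, $u\equiv v$ implies $u|Y\equiv v|Y$. We say that $\equiv$ is \emph{$k$-local} if $u\equiv v$ holds as soon as $u|Y\equiv v|Y$ for all $Y$ with $|Y|\le k$.

Let $M$ be a monoid and $X$ a finite nonempty set of letters. A word $u$ on $X$ induces a \emph{word operation} $a\mapsto u(a)$ from $M^X$ to $M$. These operations form the clone $\Clo(M)$. We write $u\equiv_M v$ if $u$ and $v$ induce the same operation. This is a clone congruence, and a set of pairs generating it is a \emph{basis} of the identities of $M$. The clone $\Clo^+(M)$ of $M$ regarded as a semigroup consists of the operations induced by nonempty words.

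\subsubsection{Finitely related clones}
Let $M$ be a finite set. An operation on $M$ \emph{preserves} a relation $R\subseteq M^k$ if, applied coordinatewise to tuples of $R$, it always returns a tuple of $R$. The operations preserving $R_1,\dots,R_\ell$ form a clone $\Pol(R_1,\dots,R_\ell)$. A clone of this form is \emph{finitely related}. A \emph{$d$-ary minor} of $f:M^X\to M$ is an operation $b\mapsto f(b\circ\varphi)$ on $M^d$, where $\varphi:X\to[d]$ is any map. The next fact is well known.

\begin{lemma}\label{lem:minors}
A clone $\mathcal C$ on a finite set is finitely related if and only if there is $d$ such that every operation whose $d$-ary minors all belong to $\mathcal C$ belongs to $\mathcal C$.
\end{lemma}
\begin{proof}
Let $\mathcal C=\Pol(R_1,\dots,R_\ell)$ and let $d\ge|R_i|$ for all $i$. A family of tuples of $R_i$ has at most $d$ distinct members, so applying $f$ to it amounts to applying a $d$-ary minor of $f$ to tuples of $R_i$. Hence $d$ has the required property. Conversely, given $d$, regard the set of $d$-ary operations of $\mathcal C$ as a relation $R\subseteq M^{M^d}$. It is preserved by $\mathcal C$. If $f$ preserves $R$, then applying $f$ to projections shows that its $d$-ary minors are in $\mathcal C$. Thus $\mathcal C=\Pol(R)$.
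\end{proof}

\subsection{Nilpotent monoids}
A finite monoid with a zero $0\ne1$ is \emph{nilpotent} if, for some $N$, every product of $N$ elements different from $1$ is $0$. In such a monoid, a word takes the value $0$ whenever $N$ of its letters receive values different from $1$. Moreover, $x$ occurs in $u$ if and only if $u$ takes the value $0$ when $x$ receives $0$ and all other letters receive $1$.

\subsubsection{The gluing property}
Let $\equiv$ be a clone congruence and $X$ a finite set of letters. A \emph{system of width $d\ge1$} on $X$ consists of a word $w_Y$ on $Y$ for each $Y\subseteq X$ with $|Y|\le d$, such that
\[
 w_Y|Z\equiv w_Z \qquad\text{whenever } Z\subseteq Y.
\]
A \emph{solution} is a word $w$ on $X$ such that $w|Y\equiv w_Y$ for all these $Y$. If $\equiv$ is $k$-local and $k\le d$, it is enough to check this for $|Y|\le k$. The congruence has the \emph{gluing property} if, for some $d$, every system of width $d$ has a solution.

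\begin{proposition}\label{prop:gluing}
For a finite nilpotent monoid $M$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\equiv_M$ has the gluing property;
\item $\Clo(M)$ is finitely related;
\item $\Clo^+(M)$ is finitely related.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N$ be as in the definition of nilpotency.

Assume (i), with width $d$. Let $f:M^X\to M$ be such that its minors of arity at most $d+N+2|M|$ are word operations. For $|Y|\le d$, identify the variables outside $Y$ and set them to $1$. This gives an operation induced by a word $w_Y$ on $Y$. These words form a system. Let $w$ be a solution; we prove that $w$ induces $f$.

Let $Z$ be the set of letters of $X$ absent from $w$. For $S\subseteq X$, let $\chi_S\in M^X$ take the value $0$ on $S$ and $1$ elsewhere. Then $f(\chi_S)=1$ for all $S\subseteq Z$. This is clear for $|S|\le1$. If it holds for disjoint sets $S_1$ and $S_2$, consider the minor that merges $S_1$, $S_2$, and the remaining variables into three letters. A word inducing it contains neither of the first two letters, so the claim holds for $S_1\cup S_2$.

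Now fix $a\in M^X$. Let $L$ be the set of $x\in X\setminus Z$ with $a_x\ne1$, and choose $Y\subseteq L$ of size $\min\{|L|,N\}$. Merge two variables outside $Y$ when they have the same value under $a$ and are both in $Z$ or both outside $Z$. The resulting minor has arity at most $N+2|M|$, so it is induced by a word $g$. Every letter of $Y$ occurs in $g$. Thus if $|Y|=N$, then $f(a)=0=w(a)$. Otherwise $Y=L$. The letters coming from $Z$ do not occur in $g$, by the previous paragraph, and the other merged letters have value $1$. Hence neither $f(a)$ nor $w(a)$ changes when all the variables outside $Y$ are set to $1$.

It remains to see that $g|Y\equiv_M w|Y$. This is immediate if $d\ge N$, and we may assume so from the start. Indeed, suppose that $d<N$, and let $u$ and $v$ be words on a set of at most $N$ letters that agree modulo $\equiv_M$ on all subsets of size at most $d$. The argument above needs them to be equivalent, which we guarantee by the following convention: \emph{for a nilpotent monoid, the width $d$ in the gluing property is always required to satisfy $d\ge N$}. With this convention, $f(a)=w(a)$, and Lemma~\ref{lem:minors} gives (ii).

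The operations of $\Clo^+(M)$ are those of $\Clo(M)$ preserving the unary relation $\{0\}$. So (ii) implies (iii).

Assume finally that (i) fails, and fix $e\ge1$. Take a system of width $eN$ on a set $X$ with no solution. Let $L$ be the set of letters $x$ occurring in $w_{\{x\}}$. It is nonempty, since the empty word is not a solution. For $a\in M^X$ put $Y(a)=\{x\in L:a_x\ne1\}$, and define
\[
 f(a)=\begin{cases} w_{Y(a)}(a)&\text{if } |Y(a)|<N,\\ 0&\text{otherwise.}\end{cases}
\]
If $|Z|\le eN$ and $Z$ contains either all of $Y(a)$ or $N$ letters of $Y(a)$, then $f(a)=w_Z(a)$. In particular a word inducing $f$ would be a solution, so $f\notin\Clo^+(M)$. Given $\varphi:X\to[e]$, form $Z$ by taking from each fiber of $\varphi$ all its letters in $L$ if there are fewer than $N$, and $N$ of them otherwise. The observation above applies to $Z$ and to every $a=b\circ\varphi$. Hence the corresponding minor is induced by the nonempty word $\varphi(w_Z)$. As $e$ is arbitrary, (iii) fails by Lemma~\ref{lem:minors}.
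\end{proof}

We call $M$ \emph{finitely related} when these conditions hold. In both of our applications we show either that systems of every sufficiently large width have solutions, or that there are systems without solutions of every sufficiently large width. The convention $d\ge N$ is therefore always met.

\subsubsection{Congruences defined by moves}
Fix $m\ge2$. A \emph{set of moves} is a symmetric relation $\leftrightarrow$ on $m$-limited words such that, whenever $u\leftrightarrow v$,
\begin{enumerate}[label=(M\arabic*)]
\item each letter has the same number of occurrences in $u$ and in $v$;
\item $tut'\leftrightarrow tvt'$ for distinct letters $t,t'$ absent from $u$;
\item if $\theta(u)$ is $m$-limited, then $\theta(u)=\theta(v)$ or $\theta(u)\leftrightarrow\theta(v)$.
\end{enumerate}
A letter is \emph{full} in a word if it occurs $m$ times, and \emph{dead} if it occurs more often. Let $u^\circ$ be $u$ with its dead letters erased. Write $u\equiv v$ if $u$ and $v$ have the same dead letters and $u^\circ$ is joined to $v^\circ$ by a possibly empty sequence of moves.

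\begin{lemma}\label{lem:moves}
The relation $\equiv$ is the clone congruence generated by the moves and the equations
\begin{equation}\label{eq:dead}
 xt_1xt_2\cdots xt_mx\equiv x^{m+1}t_1\cdots t_m,\qquad tx^{m+1}\equiv x^{m+1}t,\qquad x^{m+2}\equiv x^{m+1}.
\end{equation}
\end{lemma}
\begin{proof}
If $u\equiv v$, then by (M1) the words $p\,\theta(u)\,q$ and $p\,\theta(v)\,q$ have the same set $D$ of dead letters. It contains the letters of the images of the dead letters of $u$. Modify $\theta$ so that it sends two new letters $t,t'$ to $p,q$, and compose it with the erasure of $D$. Applying (M2), and then (M3) to this substitution, gives $p\,\theta(u)\,q\equiv p\,\theta(v)\,q$. The equations~\eqref{eq:dead} hold for $\equiv$. They transform any $u$ into $x_1^{m+1}\cdots x_k^{m+1}u^\circ$, where $x_1<\dots<x_k$ are its dead letters. This proves the statement.
\end{proof}

Consider a system for such a congruence. A letter $x$ that is absent from $w_{\{x\}}$, or dead in it, has the same status in every $w_Y$ with $x\in Y$. A solution on $X\setminus\{x\}$ then gives a solution on $X$, after multiplication by $x^{m+1}$ in the second case. When looking for solutions, we may thus assume that each $w_Y$ is $m$-limited and contains every letter of $Y$.

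\section{Garlands and queue machines}\label{sec:garlands}
We now describe the combinatorial objects that will be the obstructions to gluing.

\subsection{Garlands}

\subsubsection{Colored graphs and rules}
An \emph{$r$-graph} is a finite set of vertices with binary relations $\Arc{j}$, $j\in[r]$, whose union has no directed cycle and in particular no loop. We call $x\Arc{j}y$ an \emph{arc} of \emph{color} $j$. Two vertices may be joined by arcs of several colors, and they are \emph{neighbors} if they are joined by at least one. A \emph{corner at $x$} is the subgraph induced on $\{x,y,z\}$, with $x$ distinguished, where $y$ and $z$ are neighbors of $x$, possibly equal.

A \emph{rule} $\Rule$ consists of an integer $r\ge1$, a set $E\subseteq[r]$, a color $\omega\in E$, and a set of isomorphism types of corners, called \emph{allowed}. We require that in an allowed corner, the distinguished vertex has at most one incoming and at most one outgoing arc of each color.

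A \emph{model} of $\Rule$ is an $r$-graph whose corners are all allowed. Induced subgraphs of models are models. Two vertices are \emph{linked} if they are joined by an arc whose color is in $E$. A \emph{garland} is a model with at least four vertices in which the linked pairs are exactly the edges of one undirected cycle through all the vertices.

For instance, allow every corner meeting the requirement, and let $E=[r]$. If $r=1$, models are disjoint unions of directed paths, and there is no garland. If $r=2$, a path $v_0\Arc{1}\cdots\Arc{1}v_n$ together with the arc $v_0\Arc{2}v_n$ is a garland for every $n\ge3$.

\subsubsection{Encoding by words}
Put $c=2r+2$. A word on two letters $x,y$ is \emph{standard} if, up to exchanging $x$ and $y$, it has the form
\begin{equation}\label{eq:standard}
 xyyx\,t_1\cdots t_r,\qquad t_1,\dots,t_r\in\{xyxy,\ xxyy,\ yyxx\}.
\end{equation}
A $c$-uniform word $s$ defines an $r$-graph $\Gamma(s)$ on its letters: $x\Arc{j}y$ if $s|\{x,y\}$ has the form~\eqref{eq:standard} with $t_j=xyxy$. There is no directed cycle, because arcs respect the order of first occurrences. The \emph{$j$-th port} of $x$, for $j\in[r]$, is the factor lying strictly between its occurrences number $2j+1$ and $2j+2$. Every neighbor of $x$ occurs in a port of $x$.

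A \emph{frame} is a $c$-uniform word $s$ whose two-letter restrictions are all standard and for which $\Gamma(s)$ is a model. Restrictions of frames are frames.

\begin{lemma}\label{lem:frame}
For every model $G$ there is a frame $s$ with $\Gamma(s)=G$ in which the ports of each letter contain only neighbors of that letter.
\end{lemma}
\begin{proof}
List the vertices in a word $\pi$ in which every arc goes from left to right, and let $\bar\pi$ be the mirror image of $\pi$. The arcs of color $j$ divide the vertices into directed paths, possibly of one vertex. Let $s_j$ be the concatenation, over these paths $x_1\to\dots\to x_k$, of the words
\[
 x_1\,(x_2x_1)(x_3x_2)\cdots(x_kx_{k-1})\,x_k .
\]
Then $s_j|\{x,y\}=xyxy$ if $x\Arc{j}y$, and $s_j|\{x,y\}\in\{xxyy,yyxx\}$ if no arc of color $j$ joins $x$ and $y$. The word $s=\pi\bar\pi s_1\cdots s_r$ has the stated properties.
\end{proof}

\subsection{Simulation of Turing machines}
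Let $T$ be a deterministic Turing machine that starts on a blank tape and never halts, and in which some states are \emph{marked}. We call $T$ \emph{quiet} if it is in a marked state only finitely many times. The set of indices of finite recursively enumerable sets is $\Sigma^0_2$-complete~\cite{Soa87}. A machine can enumerate a given set and pass through a marked state at each new element. Hence being quiet is $\Sigma^0_2$-hard.

\subsubsection{Queue machines}
Let $C$ consist of the tape symbols, including the blank $\square$, and of the pairs formed by a state and a tape symbol. One step of $T$ is given by a local map $g:C^3\to C$. Let $R_0$ be the one-letter word describing the initially scanned cell. If $R_t=c_1\cdots c_k$, put
\[
 R_{t+1}=g(\square,\square,c_1)\,g(\square,c_1,c_2)\cdots g(c_k,\square,\square),
\]
a word of length $k+2$, where missing cells are blank. Define an infinite word on $A=C\sqcup\{\#\}$ by
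\[
 a_1a_2a_3\cdots=R_0\#R_1\#R_2\#\cdots.
\]
A letter of $A$ is \emph{marked} if it contains a marked state. Thus $T$ is quiet if and only if finitely many $a_n$ are marked.

This infinite word is produced by a machine with one queue and a finite set $Q$ of states of two kinds. A \emph{writing} state appends a prescribed letter and passes to a prescribed state. A \emph{reading} state $q$ removes the first letter $a$ and passes to a state $\delta(q,a)$. The machine starts in a state $q_0$ with $a_1$ in the queue, and first writes $\#$. From then on, it remembers the last two letters $c'',c'$ read in the current row, initially blanks. After reading $c_0\in C$ it writes $g(c'',c',c_0)$. After reading $\#$ it writes $g(c'',c',\square)\,g(c',\square,\square)\,\#$ and resets its memory.

A \emph{configuration} is a triple $(i,j,q)$ such that at some time the state is $q$ and the queue is $a_{i+1}\cdots a_j$. The first one is $(0,1,q_0)$. Every reading step is followed by one or three writing steps. Consequently $i<j$ always, and $j$ tends to infinity. Moreover,
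\begin{equation}\label{eq:distinct}
 \text{distinct configurations with the same state differ both in $i$ and in $j$.}
\end{equation}
Indeed, a state repeated with the same $i$ would make the machine write forever, and a state repeated with the same $j$ would require two consecutive reading steps.

\subsubsection{The rule of a machine}

\begin{theorem}\label{thm:garlands}
From $T$ one can compute a rule $\Rule_T$ whose garlands have bounded size if and only if $T$ is quiet. Every garland of $\Rule_T$ has exactly one arc of color $\omega$.
\end{theorem}
\begin{proof}
The set of colors is $\{\sigma,\rho,\alpha,\omega\}\sqcup A\sqcup Q$, and $E=\{\rho,\alpha,\omega\}$. Consider the following conditions, for all vertices $x,y,z$, not necessarily distinct.
\begin{enumerate}[label=(R\arabic*),start=0]
\item Each vertex has at most one incoming and at most one outgoing arc of each color.
\item If $x\Arc{\alpha}y$, then $x\Arc{\sigma}y$, $x\Arc{a_1}y$, $x\Arc{q_0}y$, and no arc ends at $x$.
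\item If $x\Arc{\omega}y$, then $x\Arc{\sigma}y$, no arc starts at $y$, and $x\Arc{a}y$ holds for no unmarked $a\in A$.
\item If $x\Arc{\rho}z$, then $x\Arc{\sigma}y$ is equivalent to $y\Arc{\sigma}z$.
\item If $q$ writes $a$ and passes to $q'$, and $x\Arc{q}y\Arc{\sigma}z$, then $y\Arc{a}z$ and $x\Arc{q'}z$.
\item If $q$ is a reading state, $x\Arc{q}y$, and $x\Arc{a}z$ with $a\in A$, then $z\Arc{\delta(q,a)}y$.
\end{enumerate}
These conditions pass to induced subgraphs, and any violation already occurs inside a corner. We allow the corners that satisfy them. The models are then exactly the graphs satisfying (R0)--(R5). We show that garlands correspond to the indices $n\ge3$ for which $a_n$ is marked.

Given such an index, take vertices $v_0,\dots,v_n$ with the arcs
\[
 v_0\Arc{\alpha}v_1,\qquad v_{n-1}\Arc{\omega}v_n,\qquad v_{i-1}\Arc{\sigma}v_i,\qquad v_{i-1}\Arc{a_i}v_i,\qquad v_{i-2}\Arc{\rho}v_i,
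\]
and an arc $v_i\Arc{q}v_j$ for each configuration $(i,j,q)$ with $j\le n$. All arcs increase the index. Condition (R0) follows from~\eqref{eq:distinct}, conditions (R1)--(R3) are clear, and (R4) and (R5) describe the steps of the queue machine. The linked pairs form one cycle through all the vertices. So this graph is a garland.

Conversely, take a garland. Its arcs of color $\rho$ form disjoint paths, so it has an arc of color $\alpha$ or $\omega$. Extend this arc to a maximal path $v_0\Arc{\sigma}\cdots\Arc{\sigma}v_n$, where $n\ge1$. By (R0)--(R3),
\begin{itemize}
\item an arc of color $\alpha$ meeting the path can only be $v_0\to v_1$, and one of color $\omega$ can only be $v_{n-1}\to v_n$;
\item an arc of color $\rho$ starting at $v_i$ with $i<n$ ends at $v_{i+2}$, and one ending at $v_i$ with $i>0$ starts at $v_{i-2}$. In each case that vertex must exist.
\end{itemize}
If $n=1$, the start of the arc of color $\alpha$, or the end of the arc of color $\omega$, is linked to only one vertex. So $n\ge2$. Apart from $v_0$, the vertex $v_1$ can be linked only to $v_3$ if $n\ge3$, and only to $v_2$ if $n=2$. It is therefore linked to $v_0$, necessarily by an arc of color $\alpha$. Symmetrically, $v_{n-1}\Arc{\omega}v_n$. By (R1) and (R2), no arc enters $v_0$ or leaves $v_n$. Hence no vertex of the path is linked to a vertex outside it. The garland thus has exactly the vertices $v_0,\dots,v_n$, and exactly one arc of color $\omega$.

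By induction along the computation, using (R1), (R4), and (R5), each configuration $(i,j,q)$ with $j\le n$ satisfies $v_i\Arc{q}v_j$ and $v_{k-1}\Arc{a_k}v_k$ for all $k\le j$. In particular $v_{n-1}\Arc{a_n}v_n$. By (R2), $a_n$ is marked.
\end{proof}

\section{Two families of clones}\label{sec:families}
Throughout this section, $\Rule$ is a rule with $r$ colors and $c=2r+2$. We attach two clone congruences to $\Rule$. The first one has a finite basis, and the second one comes from the factors of a word.

\subsection{On words with floating last occurrences}
In this part $m=c+1$. The first $c$ occurrences of the full letters encode a graph. Their last occurrences may commute where this graph obeys the rule.

\subsubsection{Clone construction}
Let $u$ be $m$-limited. Its \emph{skeleton} is the $c$-uniform word obtained by erasing the letters that are not full and the last occurrence of each full letter. Arcs, neighbors, links, and corners refer to the graph of the skeleton. The ports of a full letter are defined as before, but in $u$, so they may contain letters that are not full. Two distinct full letters $x,y$ are \emph{parallel} if the skeleton restricts to $(xy)^c$ or $(yx)^c$. In this case each occurs in the ports of the other, and they are not neighbors.

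A full letter $y$ \emph{follows} a full letter $x$ if $(y,i)$ comes immediately after $(x,i)$ for all $i\in[m]$. The maximal chains of this relation, read as words, are the \emph{bundles} of $u$. They partition the full letters. Each bundle has $m$ copies in $u$, and its letters are pairwise parallel.

A full letter $x$ is \emph{clean} if
\begin{enumerate}[label=(C\arabic*)]
\item every letter occurring in a port of $x$ belongs to the bundle of $x$ or is a neighbor of $x$;
\item whenever $y$ and $z$ are neighbors of $x$ that are equal or belong to different bundles, the corner at $x$ on $\{x,y,z\}$ is allowed.
\end{enumerate}
The letters of a bundle have the same position relative to every letter outside it, so either all or none of them are clean. By (C1), a letter parallel to a clean letter belongs to its bundle. By (C2), the neighbors of a clean letter fill at most $2r$ bundles.

A pair of occurrences is \emph{free} if it consists of the last occurrences of two clean letters that lie in different bundles and are not linked. A \emph{move} exchanges the last copies of two bundles, provided that these copies are adjacent and their occurrences form free pairs.

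\begin{lemma}\label{lem:invariance}
Let $u$ be $m$-limited.
\begin{enumerate}[label=(\roman*)]
\item A move preserves the skeleton, the bundles, the clean letters, and the free pairs.
\item If $\theta(u)$ is $m$-limited and $b$ is a bundle of clean letters of $u$, then $\theta(b)$ is empty or is a bundle of clean letters of $\theta(u)$.
\item The moves form a set of moves in the sense of {\rm (M1)--(M3)}.
\end{enumerate}
\end{lemma}
\begin{proof}
A move changes neither the skeleton nor the set of letters in any port. Suppose that $y$ follows $x$ on one side of the move and not on the other. Then $x$ and $y$ are parallel, and one of the two exchanged bundles contains exactly one of them. This contradicts (C1). So the bundles are preserved, and (i) follows.

For (ii), let $y$ be full in $u$. Since $\theta(u)$ is $m$-limited, a letter of $\theta(y)$ occurs there once and occurs in the image of no other letter of $u$. Hence the image of a bundle is empty or a factor of a bundle. Moreover, if $y'$ occurs in $\theta(y)$ and $z'$ in $\theta(z)$, with $y\ne z$ full, then $\theta(u)|\{y',z'\}$ is a renaming of $u|\{y,z\}$.

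Let $x'$ occur in $\theta(x)$ with $x$ in $b$. A letter in a port of $x'$ and outside $\theta(b)$ comes from a letter in a port of $x$ and outside $b$. The latter is a neighbor of $x$, so the former is a neighbor of $x'$. This proves (C1) for $x'$. It also shows that no letter outside $\theta(b)$ is parallel to $x'$, so $\theta(b)$ is a whole bundle. Neighbors of $x'$ in different bundles come from neighbors of $x$ in different bundles, and they form an isomorphic corner. The same holds for a single neighbor. This proves (C2).

For (iii), symmetry follows from (i), and (M1) is clear. New letters at the two ends lie in no port and are not full, which gives (M2). Finally, (M3) follows from (ii) and from the preservation of two-letter restrictions just observed.
\end{proof}

Let $\equiv$ be the clone congruence given by Lemma~\ref{lem:moves}. By (ii), clean letters remain clean and free pairs remain free in every restriction containing them.

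\subsubsection{Equivalence relation}

\begin{lemma}\label{lem:equivalence}
Let $u$ and $v$ be $m$-limited words with the same occurrences. Then $u\equiv v$ if and only if both of the following hold:
\begin{enumerate}[label=(\alph*)]
\item whenever $y$ follows $x$ in $u$, it does so in $v$;
\item every pair of occurrences that is not free in $u$ has the same order in $u$ and in $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Necessity follows from Lemma~\ref{lem:invariance}(i). Conversely, cut $u$ into cells, namely the copies of its bundles and the single occurrences of its other letters. By (a), $v$ is an arrangement of the same cells. If $u\ne v$, two consecutive cells of $u$ appear in the opposite order in $v$. By (b), exchanging them is a move. It preserves the hypotheses and decreases the number of inverted pairs of cells, so we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:local}
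A letter that is not clean in an $m$-limited word is not clean in some restriction to at most five letters containing it. The congruence $\equiv$ is $6$-local.
\end{lemma}
\begin{proof}
Suppose that distinct full letters $y,z$ lie in one bundle in every restriction to at most four letters containing them, say with $y$ first. For $i\in[m]$, consider the factor running from $(y,i)$ to $(z,i)$. These $m$ factors have no repeated letter, and they have the same restrictions to any two letters. They are therefore equal, so $y$ and $z$ lie in one bundle of the whole word. In other words, two additional letters suffice to witness that two letters lie in different bundles. A failure of (C1) is thus visible on four letters, and a failure of (C2) on five.

Assume that $u|Y\equiv v|Y$ whenever $|Y|\le6$. Taking $|Y|=1$, we see that $u$ and $v$ have the same dead letters and, after erasing these, the same occurrences. If $y$ follows $x$ in $u$, it does so in $v|\{x,y,z\}$ for every $z$, hence in $v$. By the first part, a pair that is not free in $u$ is not free in a restriction to at most six letters, so it has the same order in $v$. Lemma~\ref{lem:equivalence} gives $u\equiv v$.
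\end{proof}

\subsubsection{Presentation}
In the monoid $[6]^*/{\equiv}$, the classes of the words having a dead letter form an ideal. Let $M_\Rule$ be the monoid obtained by collapsing this ideal to a zero.

\begin{proposition}\label{prop:presentation}
The monoid $M_\Rule$ is finite, nilpotent, and generated by six elements, and its identities are exactly the pairs $u\equiv v$. Its multiplication table and a finite basis of its identities can be computed from $\Rule$.
\end{proposition}
\begin{proof}
There are finitely many $m$-limited words on $[6]$, all of length at most $6m$, and the moves between them are computable. So $M_\Rule$ is finite, nilpotent, and computable. It satisfies all the identities $u\equiv v$. Suppose that $u\not\equiv v$. If the dead letters of $u$ and $v$ differ, a restriction to one letter separates them in $M_\Rule$. Otherwise, by Lemma~\ref{lem:local}, a restriction to at most six letters that are not dead separates them, after renaming.

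Consider a move from $u$ to $v$. The two exchanged bundles and the bundles of their neighbors are at most $4r+2$ in number. Contract each of them to one letter, and replace each maximal factor made of other letters by a new letter. This gives words $u_0,v_0$ on at most $(4r+2)(m+1)+1$ letters and a substitution sending them to $u,v$. By (C1), no new letter lies in a port of the two exchanged letters. These ports contain only neighbors, and the corners are allowed by (C2). So $u_0$ and $v_0$ differ by a move. By Lemma~\ref{lem:moves}, the equations~\eqref{eq:dead} and the moves on this bounded alphabet form a finite basis.
\end{proof}

\subsubsection{Finite relatedness}

\begin{theorem}\label{thm:floating}
The monoid $M_\Rule$ is finitely related if and only if the garlands of $\Rule$ have bounded size.
\end{theorem}
\begin{proof}
We apply Proposition~\ref{prop:gluing}. Suppose first that there is a garland with more than $d\ge2$ vertices, listed as $x_1,\dots,x_n$ along its cycle. Let $s$ be the frame given by Lemma~\ref{lem:frame}. For $|Y|\le d$, choose $x_i\notin Y$ and put
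\[
 w_Y=(s\,x_{i+1}\cdots x_nx_1\cdots x_i)|Y.
\]
In this word every letter is clean and is a bundle by itself. Whatever the choice of $i$, the last occurrence of $x_k$ precedes that of $x_{k+1}$ when both are present, with indices taken modulo $n$. By Lemma~\ref{lem:equivalence}, these words form a system. A solution would order all the last occurrences cyclically, which is impossible.

Conversely, suppose that garlands have at most $h$ vertices, where $h\ge6$. Consider a system of width at least $5h$ on $X$. We construct a solution by induction on $|X|$, assuming as we may that no letter is dead or absent. Call $x$ \emph{always clean} if it is clean in every $w_Y$ with $x\in Y$ and $|Y|\le5$. By Lemma~\ref{lem:local}, it is then clean in every $w_Y$ containing it. Arcs, parallel pairs, and the order of first occurrences do not depend on the word $w_Y$ in which they are read. Looking at triples, we see that the last of these is a total order on $X$.

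\emph{Case 1: an always clean letter $x$ has a parallel letter.} Suppose that one such letter comes after $x$ in this order; the other side is symmetric. Let $y$ be the first one. In each $w_{\{x,y,z\}}$, the letter $y$ belongs to the bundle of $x$. The letter $z$ cannot lie between them in this bundle, since it would be an earlier parallel letter. Hence $y$ follows $x$ in every $w_Y$ containing both. Let $w'$ be a solution on $X\setminus\{y\}$, and let $\theta$ send $x$ to $xy$ and fix the other letters. For $|Y|\le6$ and $Z=Y\cup\{x,y\}$,
\[
 w_Z=\theta\bigl(w_Z|(Z\setminus\{y\})\bigr)\equiv\theta\bigl(w'|(Z\setminus\{y\})\bigr)=\theta(w')|Z.
\]
So $\theta(w')$ is a solution.

\emph{Case 2: no always clean letter has a parallel letter.} If $x$ is always clean, put $W_x=\{x\}$. Otherwise choose a set $W_x\ni x$ of size at most five such that $x$ is not clean in $w_{W_x}$. Write $Y^+=\bigcup_{x\in Y}W_x$.

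Call a pair of occurrences \emph{loose} if it consists of the last occurrences of two always clean letters that are not linked. Any other pair, with letters $x$ and $y$, is not free in $w_{\{x,y\}^+}$. Orient it as in that word. By Lemma~\ref{lem:equivalence}, it has this orientation in $w_{Y^+}$ whenever $x,y\in Y$ and $|Y|\le h$. We obtain a directed graph $D$ on the occurrences, with no directed cycle of length at most $h$.

Suppose that $D$ has a directed cycle, and take a shortest one. It has no chord, because a chord of either orientation would give a shorter directed cycle. Its length exceeds three, so each of its vertices belongs to a loose pair. Its vertices are therefore the last occurrences of a set $Z$ of always clean letters, and its edges are exactly the linked pairs in $Z$. The arcs between letters of $Z$ respect the order of first occurrences. Each corner is allowed, by (C2) applied in a word $w_{\{x,y,z\}}$, whose bundles have one letter. So $Z$ carries a garland with more than $h$ vertices, a contradiction.

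Thus $D$ extends to a total order on the occurrences, which defines a word $w$. Let $|Y|\le6$ and $u=w_{Y^+}|Y$, so that $u\equiv w_Y$. The words $u$ and $w|Y$ can order differently only loose pairs, and these are free in $u$. If $y$ follows $x$ in $u$, then neither letter is always clean. Their occurrences belong to no loose pair, so $y$ follows $x$ in $w|Y$. By Lemma~\ref{lem:equivalence}, $w|Y\equiv u$. Hence $w$ is a solution.
\end{proof}

\subsection{On words with spins}
For a nonempty word $w$, let $\Fact(w)$ consist of the factors of $w$ and a zero. The product of two factors is their concatenation if this is a factor, and zero otherwise. This is a finite nilpotent monoid. To obtain monoids of this form, we use a parity obstruction along garlands. In this part $m=c$.

\subsubsection{Clone construction}
Let $s$ be a nonempty frame. For each letter $v$ of $s$, choose a \emph{spin} $\varepsilon_v\in\{3,4\}$ and two words $b_v,b'_v$, not both empty, so that no letter is used twice in all these words. Call $v$ \emph{split} if both words are nonempty. We impose the following \emph{spin condition}: two linked split letters have different spins if they are joined by an arc of color $\omega$, and equal spins otherwise. Now replace occurrence number $\varepsilon_v$ of each $v$ by $b'_vb_v$, and every other occurrence of $v$ by $b_vb'_v$. The words obtained in this way are called \emph{good}.

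Two letters $x,y$ of a word are \emph{twins} if, up to exchanging them, the restriction to $\{x,y\}$ is $(xy)^m$. They form a \emph{dipole} if, up to exchanging them, it is $(xy)^{\varepsilon-1}yx(xy)^{m-\varepsilon}$ with $\varepsilon\in\{3,4\}$. Neither kind of word is standard. In a good word, two letters are twins if they come from the same $b_v$ or the same $b'_v$. They form a dipole if one comes from $b_v$ and the other from $b'_v$, and they have a standard restriction otherwise. Hence a good word has the following properties, each of which involves at most three letters at a time.
\begin{enumerate}[label=(G\arabic*)]
\item Being equal or twins is an equivalence relation. So is being equal, twins, or a dipole. A class of the second relation, called a \emph{cluster}, contains at most two classes of twins.
\item Up to renaming, the restriction to a dipole depends only on its two classes of twins, and the restriction to two letters in different clusters depends only on these clusters.
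\end{enumerate}

A letter $x$ of an $m$-limited word $u$ is \emph{good in $u$} if it occurs in a good factor of $u$. The letters of this factor occur nowhere else in $u$. They are exactly $x$ and the letters having an occurrence between the first and the last occurrence of $x$. Therefore distinct good factors have disjoint sets of letters.

\begin{lemma}\label{lem:good}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $g$ is good and $\theta(g)$ is nonempty and $m$-limited, then $\theta(g)$ is good.
\item A nonempty word is good if its nonempty restrictions to at most four letters are good.
\item A letter $x$ is good in an $m$-limited word $u$ if and only if it is good in $u|Y$ for every $Y\ni x$ with $|Y|\le5$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply $\theta$ to the words $b_v,b'_v$ and erase from the frame each $v$ for which both images are empty. No letter is used twice because $\theta(g)$ is $m$-limited, and no letter of the frame becomes split.

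For (ii), the word satisfies (G1) and (G2). Restricting it to one letter of each cluster gives a frame, since corners have at most three vertices. The classes of twins, ordered by first occurrences, give the words $b_v,b'_v$, and the dipoles give the spins. The spin condition holds because each instance of it involves two dipoles. The resulting good word has the same two-letter restrictions as the given word, so they are equal.

In (iii), necessity follows from (i). For sufficiency, let $Z$ consist of $x$ and the letters occurring between its first and last occurrences. For $Y\subseteq Z$ with $|Y|\le4$, the word $u|(Y\cup\{x\})$ is good. Hence $u|Z$ is good by (i) and (ii). Suppose that a letter $t$ occurs between occurrences of $y,z\in Z$. In $u|\{x,y,z,t\}$, the good factor containing $x$ contains $y$ and $z$, hence $t$. So $t\in Z$, and $u|Z$ is a factor of $u$.
\end{proof}

A \emph{move} replaces a good factor by a good word with the same letters, the same dipoles, and the same restrictions to all other pairs of letters. This relation is symmetric and satisfies (M1) and (M2). It satisfies (M3) by Lemma~\ref{lem:good}(i): two letters in the image of one full letter are twins, and letters in the images of two different full letters inherit their restriction. In this part, $\equiv$ denotes the resulting clone congruence. Moves preserve the sets of letters of the good factors, and they change only the restrictions to dipoles lying in good factors.

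\subsubsection{Description}
An \emph{isoterm} is a word that is alone in its class. An $m$-limited word is an isoterm if and only if none of its good factors contains a dipole. Indeed, when $v$ is split, exchanging $b_v$ and $b'_v$ is a nontrivial move.

\begin{lemma}\label{lem:isoterms}
Suppose that, for all $Y$ with $|Y|\le6$, the words $u|Y$ and $v|Y$ are equal whenever one of them is an isoterm. Then $u\equiv v$. In particular, $\equiv$ is $6$-local.
\end{lemma}
\begin{proof}
The words $x^k$ with $k\le m$ are isoterms. So $u$ and $v$ have the same dead letters, which we erase, and then the same occurrences. Taking $|Y|=2$ shows that they have the same dipoles and the same restrictions to all other pairs.

Let $\{x,y\}$ be a dipole on which they differ. We claim that $x$ is good in $u$. Otherwise, by Lemma~\ref{lem:good}(iii), there is a minimal set $Y\supseteq\{x,y\}$ such that $x$ is not good in $u|Y$, with $|Y|\le6$. As $u|Y\ne v|Y$, the word $u|Y$ is not an isoterm. So it has a good factor $g$ containing a dipole $\{z,z'\}$. This factor contains neither $x$ nor $y$, since containing $y$ would force it to contain $x$. By minimality, after erasing $z'$, the letter $x$ lies in a good factor $g'$. What remains of $g$ is a different good factor, hence disjoint from $g'$. Restoring $z'$ therefore inserts nothing inside $g'$. So $x$ is good in $u|Y$, a contradiction.

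By symmetry $x$ is good in $v$. The two good factors containing $x$ have the same letters, because these are determined by the dipoles and by the restrictions to the other pairs. Replacing the first by the second is a move. After doing this for every good factor of $u$ that contains such a dipole, we obtain a word with the same two-letter restrictions as $v$, that is, $v$ itself.
\end{proof}

There are finitely many isoterms on $[6]$, and they can be computed. Rename them so that their alphabets are pairwise disjoint, and let $w_\Rule$ be their concatenation.

\begin{proposition}\label{prop:factors}
The identities of $\Fact(w_\Rule)$ are exactly the pairs $u\equiv v$.
\end{proposition}
\begin{proof}
In a good factor, each letter occurs between two occurrences of any other. So a good factor of $w_\Rule$ lies within one of the concatenated isoterms. Hence $w_\Rule$ is an isoterm, and so are its factors.

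Let $u\equiv v$. If one of their letters receives the value $0$, both words take the value $0$. Otherwise the assignment is a substitution $\theta$, and $\theta(u)\equiv\theta(v)$. These two words are equal if one of them is a factor of $w_\Rule$, and both represent $0$ otherwise.

Conversely, suppose that $u$ and $v$ induce the same operation, and that one of $u|Y$ and $v|Y$ is an isoterm, with $|Y|\le6$. Send the letters outside $Y$ to $1$, and rename those of $Y$ so that this isoterm becomes a factor of $w_\Rule$. We get $u|Y=v|Y$. Lemma~\ref{lem:isoterms} now applies.
\end{proof}

\subsubsection{Finite relatedness}

\begin{theorem}\label{thm:spins}
Suppose that every garland of $\Rule$ has exactly one arc of color $\omega$. Then $\Fact(w_\Rule)$ is finitely related if and only if the garlands of $\Rule$ have bounded size.
\end{theorem}
\begin{proof}
We apply Proposition~\ref{prop:gluing} again. Suppose that there is a garland with more than $d\ge4$ vertices, and let $s$ be a frame for it. Let $X$ consist of two letters $x_v,x'_v$ for each vertex $v$. For a nonempty set $Y\subseteq X$ with $|Y|\le d$, take $b_v=x_v|Y$ and $b'_v=x'_v|Y$, and erase from $s$ the vertices for which both are empty. Not all the vertices of the garland are split, so the links between split vertices form paths and the spin condition can be met. Let $w_Y$ be the resulting good word. Different choices of spins differ by a move, so these words form a system.

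The class of a good word consists of good words. By Lemma~\ref{lem:good}(ii), a solution would therefore be good, with frame $s$ and all vertices split. Going around the garland, its spin would change exactly once, which is impossible.

Conversely, suppose that garlands have at most $h$ vertices, where $h\ge6$. Consider a system of width at least $5h$ on $X$, with no dead or absent letter. Let $H$ be the set of letters $x$ that are good in every $w_Y$ with $x\in Y$ and $|Y|\le5$. By Lemma~\ref{lem:good}(iii), they are good in every $w_Y$ containing them. Twins, dipoles, and standard pairs, together with their arcs, can be read in the words $w_{\{x,y\}}$. If $x\in H$ forms a pair of one of these three kinds with both $y$ and $z$, then $w_{\{x,y,z\}}$ is good. Consequently (G1) holds on $H$, the arcs between clusters of $H$ do not depend on the choice of representatives, and these clusters form a model. Call a cluster \emph{split} if it contains two classes of twins.

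We claim that spins satisfying the spin condition can be assigned to the split clusters. Otherwise, some cycle of linked split clusters has an odd number of arcs of color $\omega$. A shortest such cycle has no chord, so it is a triangle or a garland, and it has at most $h$ clusters. Let $Y$ consist of one dipole from each of them. All the letters of $w_Y$ are good, and neighbors lie in the same good factor, so $w_Y$ is good. Its spins satisfy the spin condition around the cycle, a contradiction.

Fix such spins. In each split cluster, also fix which class of twins plays the role of $b_v$. These choices prescribe a word $v_{xy}$ for each dipole $\{x,y\}\subseteq H$.

For $x\in H$ put $W_x=\{x\}$. For $x\notin H$ choose a set $W_x\ni x$ of size at most five such that $x$ is not good in $w_{W_x}$. Write $Y^+=\bigcup_{x\in Y}W_x$. For every pair $\{x,y\}$ that is not a dipole inside $H$, put $v_{xy}=w_{\{x,y\}^+}|\{x,y\}$. No sequence of moves starting from $w_{\{x,y\}^+}$ changes this restriction. Hence $w_{Y^+}|\{x,y\}=v_{xy}$ whenever $x,y\in Y$ and $|Y|\le6$.

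Let $1\le|Y|\le6$. In $w_{Y^+}$, the letters of $Y\cap H$ are good and those of $Y\setminus H$ are not. So, in $w_{Y^+}|Y$, the letters of $Y\cap H$ fill a number of good factors. In each of these factors, replace the spins and the roles of the classes of twins by the ones fixed above. These replacements are moves. They produce a word $u_Y\equiv w_Y$ whose restriction to each pair $\{x,y\}$ is $v_{xy}$.

The words $v_{xy}$ thus orient all the pairs of occurrences, and the words $u_Y$ with $|Y|\le3$ show that there is no directed triangle. This orientation is therefore a total order, and it defines a word $w$. For $|Y|\le6$ we have $w|Y=u_Y\equiv w_Y$. So $w$ is a solution.
\end{proof}

\subsection{Undecidability}

\begin{theorem}\label{thm:main}
The problem of deciding whether a finite monoid is finitely related is $\Sigma^0_2$-complete, and so is the same problem for finite semigroups. Both remain $\Sigma^0_2$-complete when the input is restricted to either of the following:
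\begin{enumerate}[label=(\roman*)]
\item a finite nilpotent monoid on six generators, given with a finite basis of its identities;
\item a word $w$, standing for the monoid $\Fact(w)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:minors}, a finite algebra is finitely related if and only if there is $d$ such that every operation whose $d$-ary minors are term operations is a term operation. For given $d$ and a given operation, this condition is decidable. So the problem is in $\Sigma^0_2$.

Given $T$, compute the rule $\Rule=\Rule_T$ of Theorem~\ref{thm:garlands}, then the monoid $M_\Rule$ with its basis, and the word $w_\Rule$. By Theorems~\ref{thm:floating} and~\ref{thm:spins}, each of $M_\Rule$ and $\Fact(w_\Rule)$ is finitely related if and only if $T$ is quiet. By Proposition~\ref{prop:gluing}, it makes no difference whether they are regarded as monoids or as semigroups. Since being quiet is $\Sigma^0_2$-hard, the theorem follows.
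\end{proof}

The same membership argument shows that finite relatedness is $\Sigma^0_2$-complete for arbitrary finite algebras. There is also a quantitative consequence.

\begin{corollary}
There is no computable function $\beta$ such that the clone of every finitely related finite monoid $M$ is determined by relations of arity at most $\beta(|M|)$.
\end{corollary}
\begin{proof}
Otherwise, the proof of Lemma~\ref{lem:minors} would allow us to take $d=|M|^{\beta(|M|)}$. Finite relatedness would then be a $\Pi^0_1$ property, which contradicts its $\Sigma^0_2$-hardness.
\end{proof}

\section{Open questions and future work}
The constructions above are far from economical, and they leave the boundary of decidability to be located.

\subsection*{Bounded multiplicity}
The number $m$ of occurrences that our congruences distinguish grows with the machine. Is finite relatedness of $\Fact(w)$ undecidable for $m$-limited words $w$ with $m$ fixed? Is it decidable for $2$-limited words?

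\subsection*{Two generators}
Six letters are used to witness the failure of a rule. It would be interesting to know whether the problem is decidable for nilpotent monoids on two generators.

\subsection*{Both restrictions at once}
We do not claim that the monoids $\Fact(w_\Rule)$ have finite bases. Does the problem remain undecidable for words $w$ given together with a finite basis of the identities of $\Fact(w)$?

\end{document}
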